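\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Question*}{Question}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Qstn}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
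\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\cre}{cr}

\title{Non-cubical functor calculus via higher excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the excision condition attached to a finite shape in the sense of Stoll is either vacuous or one of Goodwillie's, and we compute its degree. Without the shape axiom new conditions appear; we classify them by chains of thick subcategories of finite spectra.
\end{abstract}

\tableofcontents

\section{Introduction}

Goodwillie's calculus \cite{G2,G3} approximates a functor by \emph{$n$-excisive} functors, that is, by functors which turn strongly coCartesian $(n+1)$-cubes into Cartesian ones. A cube is strongly coCartesian when it is left Kan extended from the edges at its initial vertex. Phrased like this, the definition makes sense for many other diagrams.

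In 2022, Stoll \cite{Stoll} developed the resulting theory. A (finite) \textbf{preshape} is a monotone map $\sigma\colon S\to T$ between finite posets with least elements $0$ such that $\sigma^{-1}\{0\}=\{0\}$. We always assume\footnote{For $T=\{0\}$, the $\sigma$-excisive functors are those with terminal values, i.e., the $(-1)$-excisive ones.} that $T\neq\{0\}$. A diagram $X$ indexed by $T$ is \textbf{$\sigma$-coCartesian} if it is the left Kan extension $\sigma_!Y$ of a diagram $Y$ indexed by $S$. It is \textbf{Cartesian} if $X(0)\to\lim_{t>0}X(t)$ is an equivalence. A functor is \textbf{$\sigma$-excisive} if it sends $\sigma$-coCartesian diagrams to Cartesian ones. The preshape is a \textbf{shape} if $T$ is a lattice and the poset
\begin{equation}\label{eq:shape}
\{c\in S\mid \sigma(c)\le u\text{ and }\sigma(s)\le t\vee\sigma(c)\}
\end{equation}
is weakly contractible for all $s\in S$ and $t,u\in T$ with $\sigma(s)\le t\vee u$.

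Stoll constructs a universal $\sigma$-excisive approximation $P_\sigma$ for every shape. These approximations enlarge the Taylor tower, and he proves that the enlargement has the same limit as the tower. He also identifies $\sigma$-excision with a classical condition for special families of shapes. The general case is left unsettled there and, to our knowledge, has remained so.

\begin{Question*}
Is every non-vacuous excision condition defined by a finite shape equivalent to $n$-excision for some $n$?
\end{Question*}

There is a precedent in another subject. The higher Segal conditions are descent conditions indexed by triangulations of cyclic polytopes. Walde \cite{Walde} showed that they are equivalent to excision conditions for cubes, by treating a finite linear order as a ``manifold'' in the sense of Goodwillie--Weiss calculus. The purpose of this article is to apply that idea to the poset $S$ and to answer the question.

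For $u\in T$, let $\ell(u)$ be the least number of elements of $\sigma(S)$ whose join is $u$, with $\ell(u)=\infty$ if $u$ is not such a join. Write $(0,u)$ for the poset $\{t\mid 0<t<u\}$. We define the \textbf{degree} of a shape by
\begin{equation}\label{eq:degree}
\deg(\sigma)+1=\max\bigl\{\ell(u)\bigm| u>0,\ \widetilde H_*\bigl((0,u);\mathbb Q\bigr)\neq0\bigr\}.
\end{equation}
Here $\widetilde H_{-1}(\varnothing;\mathbb Q)=\mathbb Q$, so the \textbf{atoms} of $T$ (the minimal elements of $T_{>0}$) always take part in the maximum. Our first main result reads as follows.

\begin{Theorem}[Theorem~\ref{thm:main}]\label{thm:intro1}
Let $\sigma\colon S\to T$ be a finite shape. Let $F\colon\cC\to\cD$ be a functor from an $\infty$-category with finite colimits to an $\infty$-category with finite limits. If some atom of $T$ is not in the image of $\sigma$, then $F$ is $\sigma$-excisive. Otherwise $\deg(\sigma)$ is finite and the following are equivalent:
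\begin{enumerate}
\item the functor $F$ is $\sigma$-excisive;
\item the functor $F$ is $\deg(\sigma)$-excisive.
\end{enumerate}
\end{Theorem}

Neither $\infty$-category has to be pointed, and $\cD$ need not have any colimits. Here are some examples which show how to read formula \eqref{eq:degree}.

\begin{itemize}
\item Let $T=\cP(A)$ be a power set and let $S\subseteq T$ be a simplicial complex containing all vertices. The poset \eqref{eq:shape} has the least element $s\setminus t$, so this is a shape. Each $(0,u)$ is a sphere, hence $\deg(\sigma)+1$ is the least number of faces needed to cover $A$. If $S$ is $0$-dimensional, we get back Goodwillie's definition.
\item Let $T=L_0\times\dots\times L_n$ be a product of arbitrary nontrivial finite lattices and let $S$ be the union of the coordinate axes. The poset \eqref{eq:shape} has a least or a greatest element, so this is a shape, usually a non-distributive one. Its degree is $n$.
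\end{itemize}

A universal approximation depends only on the class of functors by which one approximates. Hence we obtain:

\begin{Corollary}
For a finite shape $\sigma$, the approximation $P_\sigma$ is either the identity or Goodwillie's $P_{\deg(\sigma)}$, whenever these are defined.
\end{Corollary}

One might expect Theorem~\ref{thm:intro1} to hold for formal reasons which have nothing to do with the axiom \eqref{eq:shape}. Our second main result shows that this is far from true. Call a finite preshape \textbf{admissible} if $T_{>0}$ is weakly contractible and every atom of $T$ lies in the image of $\sigma$. The first condition says that constant functors are $\sigma$-excisive, and it is automatic for lattices. Call two preshapes \textbf{equivalent} if they have the same excisive functors.

\begin{Theorem}[Theorems~\ref{thm:criterion} and~\ref{thm:classification}]\label{thm:intro2}
Equivalence classes of admissible preshapes are in bijection with chains
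\[
\cZ_1\subseteq\cZ_2\subseteq\cdots
\]
of thick subcategories of finite spectra, such that each $\cZ_m$ is generated by one object and $\cZ_m$ contains all finite spectra for large $m$. A functor is $\sigma$-excisive if and only if it is $N$-excisive for some $N$ and, for every $m\geq1$, its layers of degree $m$ are annihilated by smashing with the objects of $\cZ_m$.
\end{Theorem}

The layers of a general functor are defined in Section~\ref{sec:fibers}. We again give examples.

\begin{itemize}
\item The chain which jumps from $0$ to all finite spectra at $m=n+1$ corresponds to $n$-excision. By Theorem~\ref{thm:intro1}, these are the only chains that come from shapes.
\item Let $\cZ_1$ be generated by the Moore spectrum $\Sph/2$ and let $\cZ_2$ contain everything. We obtain a finite preshape whose excisive functors are the $1$-excisive functors with $2$ acting invertibly on the linear layers.
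\item By the theorem of Hopkins and Smith \cite{HS}, there are similar examples at every prime and every chromatic height.
\end{itemize}

Chromatic phenomena also govern the Balmer spectrum of excisive functors between spectra, computed by Arone, Barthel, Heard and Sanders \cite{ABHS}. Their result classifies tensor ideals of functors. It does not concern indexing diagrams, and we do not use it.

\subsection{Methods and structure of the paper}

Section~\ref{sec:calculus} explains how the discrete manifold calculus of \cite{Walde} turns a preshape into an ``open cover''. Section~\ref{sec:prelim} collects preliminaries, including the results of Goodwillie which we quote. In Section~\ref{sec:obstruction} we attach the chain $\cZ_\bullet$ to a preshape. We prove that for a shape it jumps directly from zero to everything, which is the main new step, and we show that every chain comes from a preshape. In Section~\ref{sec:descent} we decide which homogeneous functors are $\sigma$-excisive. The main theorems are proved in Section~\ref{sec:main}.

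Two ingredients are, in the case of shapes, essentially due to Stoll: the vacuous case of Theorem~\ref{thm:intro1}, and the fact that otherwise $\sigma$-excision implies $N$-excision for some $N$ (Lemma~\ref{lem:polynomial}). We include short proofs, so that we rely on \cite{Stoll} only for the definitions above.

\subsection{\texorpdfstring{($\infty$-)}{}categorical conventions}

We use the language of $\infty$-categories \cite{HTT,HA} and regard posets as $\infty$-categories. After enlarging the universe, we may assume that the source of any given functor is small. We write $\Spc_*$ and $\Sp$ for pointed spaces and spectra, $\Sph$ for the sphere spectrum and $\otimes$ for the smash product, which is formed pointwise for diagrams. The thick subcategory generated by a finite spectrum $V$ is denoted by $\gen V$. For a finite set $A$, we write $\cP_{\le1}(A)\subseteq\cP(A)$ for the subsets with at most one element. For an element $p$ of a poset we put $\up p=\{q\mid q\ge p\}$ and $\dn p=\{q\mid q\le p\}$.

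\section{A ``manifold calculus'' for finite posets}\label{sec:calculus}

In manifold calculus, a presheaf is polynomial of degree $\le m$ if it satisfies descent for the complements of $m+1$ pairwise disjoint closed sets. Boavida de Brito and Weiss \cite{BW} compare this with descent for \emph{$m$-covers}, in which any $m$ points lie in a common member. In the discrete version of \cite{Walde}, every ``point'' has a minimal ``neighborhood'', and the first kind of cover becomes a strongly biCartesian cube, i.e., a cube all of whose squares are both pushouts and pullbacks. Following \cite{Walde}, we call a contravariant functor \textbf{weakly $m$-excisive} if it sends strongly biCartesian $(m+1)$-cubes to Cartesian cubes.

For a preshape $\sigma\colon S\to T$ we use the following dictionary.

\begin{itemize}
\item The ``manifold'' is $M=S\setminus\{0\}$, and its elements are the ``points''.
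\item The ``open sets'' are the up-sets of $M$. They form a distributive lattice $\cO(M)$. The minimal ``neighborhood'' of a point $s$ is $\up s$.
\item Every $U\in\cO(M)$ is the union of the neighborhoods of the points in its set $\min U$ of minimal elements. These points are closed in $U$, and removing them gives a strongly biCartesian cube
\begin{equation}\label{eq:cube}
\min U\supseteq J\longmapsto U\setminus J.
\end{equation}
\item The preshape provides the open sets $U_t=\{s\in M\mid\sigma(s)\not\le t\}$. We have $U_0=M$, and we think of $(U_t)_{t>0}$ as a ``hypercover'' of $M$.
\end{itemize}

An $m$-excisive functor together with a diagram $Y$ on $S$ gives a weakly $m$-excisive presheaf on $\cO(M)$. The condition of $\sigma$-excision asks this presheaf to satisfy descent for $(U_t)_{t>0}$. One expects descent to hold if, for any $m$ points, the poset of those $t>0$ for which $U_t$ contains all of them is contractible. The thick subcategory $\cZ_m$ will record the stable homotopy types of these posets.

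\section{Preliminaries}\label{sec:prelim}

\subsection{Cartesian and coCartesian diagrams}

For a diagram $X$ of spectra on a finite poset with least element $0$, we write
\[
\tfib X=\fib\bigl(X(0)\to\textstyle\lim_{t>0}X(t)\bigr).
\]
This functor is exact, commutes with $E\otimes-$ for every spectrum $E$, and sends diagrams of finite spectra to finite spectra. The next lemma is a form of the classical crosscut theorem.

\begin{Lem}\label{lem:crosscut}
Let $L$ be a finite lattice with set of atoms $A$. A diagram $X$ indexed by $L$ is Cartesian if and only if the cube $A\supseteq J\mapsto X(\bigvee J)$ is Cartesian. For diagrams of spectra, the two total fibers agree.
\end{Lem}

\begin{proof}
The map $J\mapsto\bigvee J$ from nonempty subsets of $A$ to $L_{>0}$ is left adjoint to $t\mapsto\{a\in A\mid a\le t\}$. Restriction along a left adjoint does not change limits.
\end{proof}

\begin{Rem}\label{rem:contractible}
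We have $(\sigma_!Y)(t)=\colim_{S_t}Y$, where $S_t=\{s\mid\sigma(s)\le t\}$ has a least element. Hence every functor which preserves finite weakly contractible colimits commutes with $\sigma_!$ and preserves $\sigma$-coCartesian diagrams. This applies to the forgetful functors out of slice and coslice $\infty$-categories.
\end{Rem}

\subsection{Cell decompositions}

Let $P$ be a finite poset. A diagram $P\to\Sp$ which vanishes outside an up-set (resp.\ a down-set) $I$ is the left (resp.\ right) Kan extension of its restriction to $I$. So there is a unique such diagram which is constant on $I$ with value $\Sph$. We call it $\one_I$; the diagram with value $E$ instead of $\Sph$ is $E\otimes\one_I$. For two up-sets, or for two down-sets, we have $\one_I\otimes\one_{I'}\simeq\one_{I\cap I'}$. For an up-set $I$ there is a cofiber sequence
\begin{equation}\label{eq:complement}
\one_I\longrightarrow\one_P\longrightarrow\one_{P\setminus I}.
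\end{equation}
For $X\colon P\to\Sp$ and $p\in P$ we put
\[
b_p(X)=\cofib\bigl(\textstyle\colim_{q<p}X(q)\to X(p)\bigr),\qquad
b^p(X)=\fib\bigl(X(p)\to\textstyle\lim_{q>p}X(q)\bigr).
\]
These are homotopical versions of multigraded Betti and Bass numbers, and the following lemma is standard.

\begin{Lem}\label{lem:cells}
The spectrum $b_q(E\otimes\one_{\up p})$ is $E$ for $q=p$ and is zero otherwise. Every diagram $X\colon P\to\Sp$ is a finite iterated extension of the diagrams $b_p(X)\otimes\one_{\up p}$ for $p\in P$. Dually, it is a finite iterated extension of the diagrams $b^p(X)\otimes\one_{\dn p}$.
\end{Lem}

\begin{proof}
The first claim is clear unless $p<q$, in which case it holds because $\{x\mid p\le x<q\}$ has a least element. For the second, enumerate $P$ as $p_1,p_2,\dots$ compatibly with the order. If $X$ vanishes at $p_1,\dots,p_{i-1}$, then $b_{p_i}(X)=X(p_i)$. The cofiber $X'$ of the counit $X(p_i)\otimes\one_{\up p_i}\to X$ vanishes at $p_1,\dots,p_i$ and satisfies $b_q(X')\simeq b_q(X)$ for $q\ne p_i$. We conclude by induction. The third claim is dual.
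\end{proof}

\subsection{Finite spectra}

We need three facts about finite spectra $V$ and $W$.

\begin{enumerate}
\item[(F1)] If $V\otimes W=0$ and $W$ has nonzero rational homology, then $V=0$. Indeed, $W$ has nonzero mod $p$ homology for every prime $p$, so by the K\"unneth theorem $V$ has none for any $p$.
\item[(F2)] The subcategory $\gen V$ is closed under smashing with finite spectra. It does not change if $V$ is replaced by its dual $V^\vee$ or by a positive smash power, because $V$ is a retract of $V\otimes V^\vee\otimes V$.
\item[(F3)] For each $W$ there is a spectrum $E$ such that a finite spectrum $V$ satisfies $E\otimes V=0$ if and only if $V\in\gen W$. One takes the finite localization of $\Sph$ away from $W$; see \cite{Miller,Neeman}.
\end{enumerate}

\subsection{The Taylor tower}

Let $\cB$ have finite colimits and a terminal object $*$. For $X\in\cB$ and a finite set $J$, let $X\star J$ be the colimit of the diagram on $\cP_{\le1}(J)$ with value $X$ at $\varnothing$ and value $*$ elsewhere. The cube $J\mapsto X\star J$ is strongly coCartesian. Each functor $-\star J$ is a colimit of the identity and of constant functors, so it preserves finite weakly contractible colimits. For a functor $G$ from $\cB$ to an $\infty$-category with finite limits, there is a natural map
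\[
G(X)\longrightarrow \mathrm T_mG(X)=\lim_{\varnothing\neq J\subseteq\{0,\dots,m\}}G(X\star J).
\]
It is an equivalence if $G$ is $m$-excisive.

\begin{Lem}[Goodwillie, Rezk; {\cite[Lemma~1.9]{G3}}, \cite{Rezk}, {\cite[\S6.1.1]{HA}}]\label{lem:Rezk}
For every strongly coCartesian $(m+1)$-cube $X$ in $\cB$, the map of cubes $G\circ X\to \mathrm T_mG\circ X$ factors through a Cartesian cube.
\end{Lem}

If $G$ takes values in $\Spc_*$ or $\Sp$, one puts $P_mG=\colim_j\mathrm T_m^jG$. The functor $G$ is \textbf{$m$-homogeneous} if it is $m$-excisive and $P_{m-1}G$ is trivial.

\begin{Thm}[Goodwillie; {\cite[\S\S1--3]{G3}}, {\cite[\S\S6.1.1--6.1.4]{HA}}]\label{thm:Goodwillie}
Let $\cB$ be a small pointed $\infty$-category with finite colimits, let $G\colon\cB\to\Spc_*$ be a functor with $G(*)\simeq *$, and let $m\ge1$.
\begin{enumerate}
\item The functor $P_mG$ is $m$-excisive, and $P_0G$ is trivial.
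\item There are an $m$-homogeneous functor $H_mG\colon\cB\to\Sp$ and a fiber sequence
\[
P_mG\longrightarrow P_{m-1}G\longrightarrow\Omega^\infty\Sigma H_mG .
\]
The functor $H_mG$ is determined by the fiber $\Omega^\infty H_mG$ of the first map. In particular, it vanishes if and only if that map is an equivalence.
\item If $H\colon\cB\to\Sp$ is $m$-homogeneous, then the cross effect
\[
\cre_mH(X_1,\dots,X_m)=\tfib\Bigl(\{1,\dots,m\}\supseteq J\mapsto H\bigl(\textstyle\bigvee_{i\notin J}X_i\bigr)\Bigr)
\]
preserves zero objects and pushouts in each variable. It vanishes identically only if $H=0$.
\item For a spectrum $E$, the functor $X\mapsto E\otimes(\Sigma^\infty X)^{\otimes m}$ on finite pointed spaces is $m$-homogeneous.
\end{enumerate}
\end{Thm}

\section{The obstruction spectra of a preshape}\label{sec:obstruction}

\subsection{The chain of thick subcategories}

Let $\sigma\colon S\to T$ be an admissible preshape. A tuple $\mathbf s=(s_1,\dots,s_m)\in S^m$ determines an up-set and a down-set of $T$:
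\[
I_{\mathbf s}=\{t\mid\sigma(s_i)\le t\text{ for all }i\},\qquad
N_{\mathbf s}=\{t\mid\sigma(s_i)\not\le t\text{ for all }i\}.
\]

\begin{Def}
For $m\ge1$, the \textbf{$m$-th obstruction spectrum} of $\sigma$ is the finite spectrum
\[
W_m=\bigoplus_{\mathbf s\in S^m}\tfib\one_{I_{\mathbf s}}.
\]
We put $\cZ_m=\cZ_m(\sigma)=\gen{W_m}$.
\end{Def}

Appending $0$ to a tuple does not change $I_{\mathbf s}$, so $\cZ_m\subseteq\cZ_{m+1}$. A spectrum $E$ satisfies $E\otimes W_m=0$ if and only if $E\otimes V=0$ for all $V\in\cZ_m$.

\begin{Lem}\label{lem:nerves}
For $\mathbf s\in S^j$ with $0\le j\le m$, we have $\tfib\one_{N_{\mathbf s}}\in\cZ_m$. If $T$ has $r$ atoms, then $\cZ_r=\gen\Sph$.
\end{Lem}

\begin{proof}
By \eqref{eq:complement} we have $\one_{N_{\mathbf s}}\simeq\bigotimes_i\cofib(\one_{\up\sigma(s_i)}\to\one_T)$. This is the total cofiber of a cube whose vertices are the diagrams $\one_{I_{\mathbf s'}}$ for the subtuples $\mathbf s'$ of $\mathbf s$, which proves the first claim. If $\sigma(s_1),\dots,\sigma(s_r)$ are the atoms, then $N_{\mathbf s}=\{0\}$ and $\tfib\one_{\{0\}}=\Sph$.
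\end{proof}

\subsection{Shapes have no intermediate obstructions}

In this subsection and the next, $\sigma$ is an admissible shape.

\begin{Prop}\label{prop:dichotomy}
The degree $n=\deg(\sigma)$ is finite. We have $\cZ_m=0$ for $m\le n$ and $\cZ_m=\gen\Sph$ for $m>n$.
\end{Prop}

The proof plays two families of finite spectra against each other. For $u\in T$ put
\[
Z_u=\tfib\one_{\up u}\qquad\text{and}\qquad B_u=b_u(\one_{\{0\}}).
\]
Since $T$ is a lattice, $I_{\mathbf s}$ is the up-set of the join of the $\sigma(s_i)$. So $\cZ_m$ is generated by the $Z_u$ with $\ell(u)\le m$. Note that $Z_0=0$. For $u>0$ we have $b_u(\one_T)=0$, and \eqref{eq:complement} gives
\[
B_u\simeq\Sigma\, b_u(\one_{T_{>0}})\simeq\Sigma\cofib\bigl(\Sigma^\infty_+|(0,u)|\to\Sph\bigr).
\]
Hence $H_i(B_u;\mathbb Q)\cong\widetilde H_{i-2}((0,u);\mathbb Q)$. The shape axiom enters through the following lemma, whose proof we postpone.

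\begin{Lem}[Key lemma]\label{lem:key}
If $u,v\in T$ satisfy $\ell(v)<\ell(u)$, then $Z_v\otimes B_u=0$.
\end{Lem}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
By \eqref{eq:degree} there is a $u$ with $\ell(u)=n+1$ such that $B_u$ is rationally nontrivial. The key lemma and (F1) give $Z_v=0$ whenever $\ell(v)<n+1$. Thus $\cZ_m=0$ for every integer $m\le n$. By Lemma~\ref{lem:nerves}, it follows that $n$ is finite.

Now apply $\tfib$ to the first decomposition of $\one_{\{0\}}$ in Lemma~\ref{lem:cells}. This shows:
\begin{equation}\label{eq:sphere}
\Sph\text{ is a finite iterated extension of the spectra }B_w\otimes Z_w,\quad w\in T.
\end{equation}
In particular there is a $v$ such that both $B_v$ and $Z_v$ are rationally nontrivial. Then $v>0$, and $\ell(v)\le n+1$ by \eqref{eq:degree}. A second use of the key lemma and (F1) shows that $B_w=0$ whenever $\ell(w)>n+1$. So all nonzero terms in \eqref{eq:sphere} belong to $\cZ_{n+1}$, and therefore $\Sph\in\cZ_{n+1}$.
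\end{proof}

\subsection{Proof of the key lemma}

For $m\ge1$, let $\cK_m\subseteq\Fun(T,\Sp)$ consist of the diagrams $X$ such that $b_u(X)=0$ whenever $\ell(u)>m$. This is a stable subcategory. By Lemma~\ref{lem:cells}, it is the smallest one containing $E\otimes\one_{\up u}$ for all spectra $E$ and all $u$ with $\ell(u)\le m$. Since $\one_{\up u}\otimes\one_{\up u'}\simeq\one_{\up(u\vee u')}$, we have
\begin{equation}\label{eq:product}
\cK_m\otimes\cK_{m'}\subseteq\cK_{m+m'}.
\end{equation}
For $t\in T$, the \textbf{translate} of a diagram $X$ is the diagram $\tau_tX=X(t\vee-)$.

\begin{Lem}\label{lem:translation}
The subcategory $\cK_m$ is closed under all translations.
\end{Lem}

\begin{proof}
Fix $s\in S$ and $t\in T$. Let $h$ be the diagram of spaces $u\mapsto\Map_T(\sigma(s),t\vee u)$, whose values are empty or contractible. The space $(\sigma_!\sigma^*h)(u)=\colim_{c\in S_u}h(\sigma(c))$ is the realization of the poset \eqref{eq:shape}. This poset is weakly contractible if $\sigma(s)\le t\vee u$, and it is empty otherwise. So $h\simeq\sigma_!\sigma^*h$, and $\tau_t\one_{\up\sigma(s)}=\Sigma^\infty_+h$ is $\sigma$-coCartesian.

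Every $\sigma$-coCartesian diagram of spectra lies in $\cK_1$. This follows from Lemma~\ref{lem:cells} for the poset $S$, because $\sigma_!$ is exact and $\sigma_!(E\otimes\one_{\up c})\simeq E\otimes\one_{\up\sigma(c)}$. Now let $u=\sigma(s_1)\vee\dots\vee\sigma(s_m)$. By \eqref{eq:product},
\[
\tau_t(E\otimes\one_{\up u})\simeq E\otimes\tau_t\one_{\up\sigma(s_1)}\otimes\dots\otimes\tau_t\one_{\up\sigma(s_m)}
\]
lies in $\cK_m$. Since $\tau_t$ is exact, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $Z_0=0$, we may assume that $m=\ell(v)\ge1$. Let $A$ be the set of atoms of $T$ and put $X=\one_{\up v}\in\cK_m$. By Lemma~\ref{lem:translation}, the diagram
\[
X'=\tfib\bigl(A\supseteq J\mapsto\tau_{\bigvee J}X\bigr)
\]
lies in $\cK_m$. Its value at $t$ is the total fiber of the cube $J\mapsto X(t\vee\bigvee J)$. If $t>0$, this cube is degenerate in the direction of any atom below $t$, so $X'(t)=0$. For $t=0$, Lemma~\ref{lem:crosscut} gives $X'(0)\simeq Z_v$. Therefore $X'\simeq Z_v\otimes\one_{\{0\}}$. As $\ell(u)>m$, we conclude that $0=b_u(X')\simeq Z_v\otimes B_u$.
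\end{proof}

\subsection{Preshapes with prescribed obstructions}

\begin{Prop}\label{prop:realization}
Let $q\ge1$ and let $V_1,\dots,V_q$ be finite spectra with $\gen{V_1}\subseteq\dots\subseteq\gen{V_q}$. There is an admissible preshape, given by a subposet of a lattice, with $\cZ_m=\gen{V_m}$ for $m\le q$ and $\cZ_{q+1}=\gen\Sph$.
\end{Prop}

\begin{proof}
For an up-set $I$ in a finite power set, write $z(I)=\tfib\one_I$. Computing total fibers in two stages gives $z(I\times I')\simeq z(I)\otimes z(I')$.

Choose pointed finite simplicial complexes $L_m$ such that $\Sigma^\infty L_m$ is a shift of $V_m$. Put
\[
K_m=L_m\vee\operatorname{Cone}(L_{m+1})\vee\dots\vee\operatorname{Cone}(L_q).
\]
Then $K_1\supseteq\dots\supseteq K_q$ and $K_m\simeq L_m$. Let $Q$ be the vertex set of $K_1$, and regard each $K_m$ as a down-set of $\cP(Q)$. Put $Q^+=Q\sqcup\{*\}$ and $\Pi=\cP(Q^+)$. The up-sets
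\[
R_m=\{J\in\Pi\mid *\in J,\ J\cap Q\notin K_m\}
\]
satisfy $R_1\subseteq\dots\subseteq R_q$. We have $\tfib\one_{K_m}=\fib(\Sph\to\Sph^{|K_m|})$. By \eqref{eq:complement} and the product formula, $z(R_m)$ is therefore a shift of $V_m^\vee$. Moreover $z(\Pi)=0$, and $z(\{Q^+\})$ is a shift of $\Sph$.

Let $A$ be the disjoint union of $q+1$ copies of $Q^+$, which we call blocks. Thus $\cP(A)=\Pi^{q+1}$. Let $S$ consist of the following up-sets of $\cP(A)$:
\begin{itemize}
\item the sets $\up J$, where $J\subseteq A$ is contained in a single block and may be empty;
\item the sets $e_j=\Pi^{j-1}\times R_j^{\,q+2-j}$ for $1\le j\le q$. Note that $e_1\subseteq\dots\subseteq e_q$.
\end{itemize}
Let $T$ consist of all intersections of members of $S$. Order $S$ and $T$ by reverse inclusion and let $\sigma$ be the inclusion. Then $T$ is a lattice with least element $\cP(A)$, in which joins are intersections. Every other element is contained in some $\up\{a\}$ with $a\in A$. So these are the atoms, and $\sigma$ is admissible. For $u\in T$ and $J\subseteq A$, we have $u\le\bigvee_{a\in J}\up\{a\}$ if and only if $J\in u$. By Lemma~\ref{lem:crosscut}, $\cZ_m$ is thus generated by the spectra $z(u)$, where $u$ is an intersection of $m$ members of $S$.

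Let $m\le q$ and let $u$ be such an intersection. It is a product of $q+1$ up-sets of $\Pi$, and we may assume that at most one $e_j$ occurs in it. Call a block unused if it meets none of the sets $J$ which occur.
\begin{itemize}
\item If no $e_j$ occurs, there is an unused block. It contributes the factor $\Pi$, so $z(u)=0$.
\item If $e_j$ occurs with $j>m$, then one of the first $j-1$ blocks is unused. Again $z(u)=0$.
\item If $e_j$ occurs with $j\le m$, an unused block contributes the factor $\Pi$ or $R_j$. So $z(u)\in\gen{V_j}\subseteq\gen{V_m}$ by (F2).
\end{itemize}
Hence $\cZ_m\subseteq\gen{V_m}$. Conversely, intersect $e_m$ with the sets $\up J$, where $J$ runs through the first $m-1$ blocks. The resulting $z(u)$ is a shift of a positive smash power of $V_m^\vee$, so $\cZ_m=\gen{V_m}$ by (F2). Finally, the sets $\up J$ for the $q+1$ blocks intersect in $\{A\}$, and $z(\{A\})$ is a shift of $\Sph$.
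\end{proof}

\section{Descent for homogeneous functors}\label{sec:descent}

Throughout this section, $\sigma$ is an admissible preshape and $m\ge1$.

\subsection{From weak excision to descent}

The following lemma says that a weakly $m$-excisive presheaf is assembled from skyscrapers at sets of at most $m$ ``points''. It is the counterpart for finite posets of the passage from cubes to good covers in \cite{Walde}. Closely related statements appear in Hem's calculus on distributive lattices \cite{Hem}.

\begin{Lem}\label{lem:skyscrapers}
Let $M$ be a finite poset and let $\Phi\colon\cO(M)^\op\to\Sp$ be weakly $m$-excisive. Then $\Phi$ is a finite iterated extension of presheaves
\[
E_U\otimes\one_{\{U'\mid U'\supseteq U\}}\qquad\text{with}\qquad|\min U|\le m,
\]
where each $E_U$ is a finite limit of values of $\Phi$ and zero objects.
\end{Lem}

\begin{proof}
The dual decomposition of Lemma~\ref{lem:cells} has this form, with $U$ running through all of $\cO(M)$ and
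\[
E_U=\fib\bigl(\Phi(U)\to\textstyle\lim_{U'\subsetneq U}\Phi(U')\bigr).
\]
The maximal proper open subsets of $U$ are the sets $U\setminus\{s\}$ with $s\in\min U$. By Lemma~\ref{lem:crosscut}, $E_U$ is thus the total fiber of $\Phi$ on the cube \eqref{eq:cube}. If $|\min U|>m$, then $\Phi$ sends all $(m+1)$-dimensional faces of this cube to Cartesian cubes, so $E_U=0$.
\end{proof}

\begin{Prop}\label{prop:sufficient}
Let $\cB$ have finite colimits and let $H\colon\cB\to\Sp$ be $m$-excisive. If $H\otimes W_m=0$, then $H$ is $\sigma$-excisive.
\end{Prop}

\begin{proof}
Fix $Y\colon S\to\cB$ and put $M=S\setminus\{0\}$. Define
\[
\widehat Y\colon\cO(M)^\op\longrightarrow\cB,\qquad U\longmapsto\colim_{S\setminus U}Y.
\]
The colimit over a union of two down-sets is the pushout of the two colimits along the colimit over the intersection. So $\widehat Y$ sends strongly biCartesian cubes to strongly coCartesian ones, and $\Phi=H\circ\widehat Y$ is weakly $m$-excisive.

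The diagram $H\circ\sigma_!Y$ is the pullback of $\Phi$ along $t\mapsto U_t=S\setminus S_t$. Consider a term in Lemma~\ref{lem:skyscrapers}, and let $\mathbf s$ be a tuple which lists $\min U$. We have $U\subseteq U_t$ if and only if $t\in N_{\mathbf s}$. The term therefore pulls back to $E_U\otimes\one_{N_{\mathbf s}}$, whose total fiber is $E_U\otimes\tfib\one_{N_{\mathbf s}}$. This vanishes, because $E_U\otimes W_m=0$ by assumption and $\tfib\one_{N_{\mathbf s}}\in\gen{W_m}$ by Lemma~\ref{lem:nerves}. Hence $\tfib(H\circ\sigma_!Y)=0$.
\end{proof}

\subsection{Detecting the obstructions}

\begin{Prop}\label{prop:necessary}
Let $\cB$ be pointed with finite colimits and let $H\colon\cB\to\Sp$ be $m$-homogeneous. If $\Omega^\infty H$ is $\sigma$-excisive, then $H\otimes W_m=0$.
\end{Prop}

\begin{proof}
Fix $\mathbf s\in S^m$ and objects $X_1,\dots,X_m\in\cB$, and put $E=\cre_mH(X_1,\dots,X_m)$. Let $\widetilde X_i\colon T\to\cB$ be the left Kan extension of $X_i$ along $\{s_i\}\to S\to T$. It is constant with value $X_i$ on $\up\sigma(s_i)$ and is zero elsewhere. All wedges of these diagrams are $\sigma$-coCartesian. So
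\[
t\longmapsto\Omega^\infty\cre_mH\bigl(\widetilde X_1(t),\dots,\widetilde X_m(t)\bigr)
\]
is a finite limit of Cartesian diagrams, and is therefore Cartesian. The cross effect vanishes as soon as one variable is zero, so this diagram is $\Omega^\infty(E\otimes\one_{I_{\mathbf s}})$. It follows that $\Omega^\infty(E\otimes\tfib\one_{I_{\mathbf s}})$ is contractible.

Replacing $X_1$ by $\Sigma^jX_1$ replaces $E$ by $\Sigma^jE$. Letting $j$ grow, we get $E\otimes\tfib\one_{I_{\mathbf s}}=0$. Thus the $m$-homogeneous functor $H\otimes W_m$ has trivial $m$-th cross effect. It vanishes by Theorem~\ref{thm:Goodwillie}(3).
\end{proof}

\section{Non-cubical excision conditions}\label{sec:main}

Fix a functor $F\colon\cC\to\cD$, where $\cC$ has finite colimits and $\cD$ has finite limits. We call $F$ \textbf{polynomial} if it is $N$-excisive for some $N\ge0$.

\subsection{Reduction to pointed polynomial functors}\label{sec:fibers}

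\begin{Lem}\label{lem:polynomial}
Let $\sigma$ be an admissible preshape such that $T$ has $r$ atoms. If $F$ is $\sigma$-excisive, then it is $(r-1)$-excisive.
\end{Lem}

\begin{proof}
A strongly coCartesian cube with last vertex $c$ lifts to $\cC_{/c}$, and the restriction of $F$ to $\cC_{/c}$ is again $\sigma$-excisive. So we may assume that $\cC$ has a terminal object $*$.

For $X\in\cC$, let $Y_X\colon S\to\cC$ have value $X$ at $0$ and value $*$ elsewhere. Let $A$ be the set of atoms and put $A_t=\{a\in A\mid a\le t\}$. A choice of preimage in $S$ for each atom gives compatible maps $\cP_{\le1}(A_t)\to S_t$. These induce maps $X\star A_t\to(\sigma_!Y_X)(t)$, natural in $X$ and $t$, which for $t=0$ are the identity of $X$. The composite
\[
F(X)\longrightarrow\lim_{\varnothing\ne J\subseteq A}F(X\star J)\longrightarrow\lim_{t>0}F(X\star A_t)\longrightarrow\lim_{t>0}F\bigl((\sigma_!Y_X)(t)\bigr)
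\]
is an equivalence by assumption. Hence $F\to\mathrm T_{r-1}F$ has a retraction. By Lemma~\ref{lem:Rezk}, the image under $F$ of a strongly coCartesian $r$-cube is a retract of a Cartesian cube, so it is Cartesian.
\end{proof}

For $c\in\cC$, let $\cC_c$ be the $\infty$-category of pointed objects of $\cC_{/c}$. It is pointed and has finite colimits. Each morphism $y\colon d\to F(c)$ in $\cD$ defines a functor
\[
F_y\colon\cC_c\longrightarrow\Spc_*,\qquad X\longmapsto\fib_y\bigl(\Map(d,F(X))\to\Map(d,F(c))\bigr),
\]
where the base point comes from the section $c\to X$. It sends the zero object to a point.

\begin{Def}
The \textbf{layers of degree $m$} of $F$ are the functors $H_mF_y\colon\cC_c\to\Sp$, for all $c$, $d$ and $y$.
\end{Def}

\begin{Lem}\label{lem:fibers}
Let $\sigma$ be an admissible preshape. If $F$ is $\sigma$-excisive, then so are all $F_y$. The converse holds if $F$ is polynomial. The same statements hold for $n$-excision, $n\ge0$.
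\end{Lem}

\begin{proof}
Let $X$ be a diagram in $\cC_c$ indexed by $T$. Since $T_{>0}$ is weakly contractible, the map
\[
\Map\bigl(d,F(X(0))\bigr)\longrightarrow\lim_{t>0}\Map\bigl(d,F(X(t))\bigr)
\]
lies over $\Map(d,F(c))$, and its fiber over $y$ is the corresponding map for $F_y$. So the restriction of $F$ to $\cC_c$ is $\sigma$-excisive if and only if all the functors $F_y$ on $\cC_c$ are. Together with Remark~\ref{rem:contractible}, this proves the first claim.

For the converse, let $F$ be $N$-excisive and fix $Y\colon S\to\cC$. Regard $Y$ as a diagram in $\cC_{/c}$ for $c=\colim Y$, and form $-\star J$ in this slice. By $N$-excision and Remark~\ref{rem:contractible},
\[
F\circ\sigma_!Y\simeq\lim_{\varnothing\ne J\subseteq\{0,\dots,N\}}F\circ\sigma_!(Y\star J).
\]
A choice of an element of $J$ lifts $Y\star J$ to $\cC_c$. Hence $\sigma_!(Y\star J)$ underlies a $\sigma$-coCartesian diagram in $\cC_c$. So each term of the limit is Cartesian, and therefore the limit is Cartesian.

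The last claim is the case of the admissible preshape $\cP_{\le1}(\{0,\dots,n\})\subseteq\cP(\{0,\dots,n\})$.
\end{proof}

\subsection{Shapes = cubes}

Both main results rest on the following criterion.

\begin{Thm}\label{thm:criterion}
Let $\sigma$ be an admissible preshape. The functor $F$ is $\sigma$-excisive if and only if it is polynomial and $H\otimes W_m=0$ for every $m\ge1$ and every layer $H$ of $F$ of degree $m$.
\end{Thm}

We first deduce the main theorem from it.

\begin{Thm}\label{thm:main}
Let $\sigma\colon S\to T$ be a finite shape.
\begin{enumerate}
\item If some atom of $T$ is not in the image of $\sigma$, then $F$ is $\sigma$-excisive.
\item Otherwise $n=\deg(\sigma)$ is finite, and $F$ is $\sigma$-excisive if and only if it is $n$-excisive.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $a$ be such an atom, so that $S_a=\{0\}$. If $\sigma(s)\le t\vee a$, then the poset \eqref{eq:shape} for $u=a$ is nonempty. It must contain $0$, which means that $\sigma(s)\le t$. Thus $S_{t\vee a}=S_t$ for all $t$. For every $\sigma$-coCartesian diagram $X$, the cube $J\mapsto F(X(\bigvee J))$ is therefore degenerate in direction $a$. So it is Cartesian, and we conclude by Lemma~\ref{lem:crosscut}.

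(2) In this case $\sigma$ is admissible. By Proposition~\ref{prop:dichotomy}, $n$ is finite. The same proposition and Theorem~\ref{thm:criterion} show that $F$ is $\sigma$-excisive if and only if it is polynomial and all its layers of degree $>n$ vanish. If $F$ is polynomial, then so is each $F_y$, and hence $F_y\simeq P_NF_y$ for large $N$. By Theorem~\ref{thm:Goodwillie}, the vanishing of the layers then says precisely that each $F_y$ is $n$-excisive. By Lemma~\ref{lem:fibers}, this holds if and only if $F$ is $n$-excisive.
\end{proof}

\begin{Rem}
Finiteness cannot be dropped. Let $T$ be the lattice of finite subsets of $\mathbb N$ and let $S$ consist of those with at most one element; the posets \eqref{eq:shape} have least elements. A limit over $T_{>0}$ is a sequential limit of limits over punctured cubes of growing dimension. So every polynomial endofunctor of spaces is $\sigma$-excisive, whatever its degree. The condition is not vacuous, since the $(-1)$-truncation fails it on the diagram $J\mapsto J$.
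\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We use repeatedly that $\sigma$-excisive functors to $\Spc_*$ are closed under finite limits and, since $T$ is finite, under sequential colimits.

Suppose that $F$ is $\sigma$-excisive. It is polynomial by Lemma~\ref{lem:polynomial}, and each $G=F_y$ is $\sigma$-excisive by Lemma~\ref{lem:fibers}. By Remark~\ref{rem:contractible}, the functors $G(-\star J)$ are $\sigma$-excisive. Hence so is $\mathrm T_mG$ and, by iteration, so is $P_mG$, for every $m\geq0$. It follows that $\Omega^\infty H_mG=\fib(P_mG\to P_{m-1}G)$ is $\sigma$-excisive for $m\geq1$. Proposition~\ref{prop:necessary} gives $H_mG\otimes W_m=0$.

Conversely, suppose that $F$ satisfies the stated conditions, and let $G=F_y$. By Proposition~\ref{prop:sufficient}, each $\Sigma H_mG$ is $\sigma$-excisive, and hence so is $\Omega^\infty\Sigma H_mG$. The fiber sequences of Theorem~\ref{thm:Goodwillie} show by induction that every $P_mG$ is $\sigma$-excisive. Since $G$ is polynomial, it agrees with $P_mG$ for large $m$. Lemma~\ref{lem:fibers} now shows that $F$ is $\sigma$-excisive.
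\end{proof}

\subsection{Classification of admissible preshapes}

\begin{Thm}\label{thm:classification}
Two admissible preshapes $\sigma$ and $\sigma'$ are equivalent if and only if $\cZ_m(\sigma)=\cZ_m(\sigma')$ for all $m\ge1$. The chains which occur are exactly the increasing chains of thick subcategories of the form $\gen{V_m}$ which are eventually equal to $\gen\Sph$.
\end{Thm}

\begin{proof}
The criterion of Theorem~\ref{thm:criterion} depends only on the chain, so preshapes with the same chain are equivalent. For the converse, let $E$ be a spectrum and consider the functor
\[
X\longmapsto\Omega^\infty\bigl(E\otimes(\Sigma^\infty X)^{\otimes m}\bigr)
\]
on finite pointed spaces. By Theorem~\ref{thm:Goodwillie}(4) and Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}, it is $\sigma$-excisive if and only if $E\otimes W_m=0$. Hence the $m$-th obstruction spectra of equivalent preshapes annihilate the same spectra. By (F3) they generate the same thick subcategory. The last claim follows from Lemma~\ref{lem:nerves} and Proposition~\ref{prop:realization}.
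\end{proof}

Stoll's construction of $P_\sigma$ is made for shapes, so it does not cover the new conditions found in Theorem~\ref{thm:classification}. We have not investigated their approximations.

\begin{Qstn}
Let $\sigma$ be an admissible preshape and let $\cC$ be a small $\infty$-category with finite colimits and a terminal object. Is the universal $\sigma$-excisive approximation of functors from $\cC$ to spaces always left exact?
\end{Qstn}

\begin{thebibliography}{ABHS25}

\bibitem[ABHS25]{ABHS} G.~Arone, T.~Barthel, D.~Heard and B.~Sanders, \emph{The spectrum of excisive functors}, Invent. Math. (2025).

\bibitem[BW13]{BW} P.~Boavida de Brito and M.~Weiss, \emph{Manifold calculus and homotopy sheaves}, Homology Homotopy Appl. \textbf{15} (2013).

\bibitem[Goo92]{G2} T.~Goodwillie, \emph{Calculus II: Analytic functors}, $K$-Theory \textbf{5} (1991/92).

\bibitem[Goo03]{G3} T.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003).

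\bibitem[Hem25]{Hem} B.~G.~Hem, \emph{Poset functor cocalculus and applications to topological data analysis}, arXiv:2501.05996.

\bibitem[HS98]{HS} M.~Hopkins and J.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998).

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies \textbf{170}, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mil92]{Miller} H.~Miller, \emph{Finite localizations}, Bol. Soc. Mat. Mexicana \textbf{37} (1992).

\bibitem[Nee92]{Neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

\bibitem[Rez13]{Rezk} C.~Rezk, \emph{A streamlined proof of Goodwillie's $n$-excisive approximation}, Algebr. Geom. Topol. \textbf{13} (2013).

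\bibitem[Sto22]{Stoll} R.~Stoll, \emph{Functor calculus via non-cubes}, arXiv:2205.15880.

\bibitem[Wal19]{Walde} T.~Walde, \emph{Higher Segal spaces via higher excision}, arXiv:1906.10619.

\end{thebibliography}
\end{document}
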